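\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cl}{\mathrm{c}}
\newcommand{\Pac}{P_{\mathrm{ac}}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\BB}{\mathcal{B}}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{introenv}[2]{\par\medskip\noindent\textbf{#1~\ref{#2}.}\ \itshape}{\par\medskip}

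\title[Prescribing the absolutely continuous spectrum]{The absolutely continuous spectra of Hodge-Laplacians on an open manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a connected oriented noncompact manifold of dimension $m\geq 3$. We determine, up to unitary equivalence and in all form degrees at once, which operators occur as the absolutely continuous part of the Hodge-Laplacian of a complete metric on $M$. If $m\not\equiv 1 \bmod 4$, the multiplicity functions on coexact forms are arbitrary measurable functions, subject only to Hodge duality. If $m\equiv 1\bmod 4$, the multiplicity in the middle degree must in addition be even and at least twice the absolute value of the signature of every compact separating hypersurface, and there is no other restriction. The main tool is a completeness theorem for wave operators between manifolds which differ by infinitely many surgeries.
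\end{abstract}

\maketitle

\section*{Introduction}

The waves on a complete Riemannian $m$-manifold $(M,g)$ which scatter to infinity are described by the absolutely continuous part of the Hodge-Laplacian $H_g=\bigoplus_jH_g^{(j)}$. Up to unitary equivalence, this part is given by finitely many functions. For $0\le j\le m-1$ let
$$
\nu^g_j:(0,\infty)\longrightarrow\{0,1,2,\dots,\infty\}
$$
be the spectral multiplicity of the absolutely continuous part of $H_g$ on coexact $j$-forms. It is defined almost everywhere. With $\nu^g_{-1}=\nu^g_m=0$, the absolutely continuous part of $H^{(j)}_g$ has multiplicity $\nu^g_{j-1}+\nu^g_j$, and this determines the set $\sigma_{\mathrm{ac}}(H^{(j)}_g)$.

The absolutely continuous spectrum is well understood for special ends, such as warped products \cite{antoci}, cusps \cite{gm} and asymptotically conic ends \cite{cw}. Scattering theory carries such information over to nearby metrics. For functions, criteria which need no special structure at infinity were found by M\"uller and Salomonsen \cite{ms} and by Hempel, Post and Weder \cite{hpw}, and were improved in \cite{gt,gma}. For differential forms, Bei, G\"uneysu and M\"uller \cite{bgm} proved:

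\medskip
\noindent\emph{Let $g$ and $\e^{2\psi}g$ be complete, with curvature endomorphisms bounded from below and with $\psi$, $|d\psi|$ bounded. Let $h\le 1$ be a positive lower bound for both harmonic radii. If $\max\{\sinh(2|\psi|),|d\psi|\}\,h^{-m-2}$ is integrable, then the wave operators of the two Hodge-Laplacians exist and are complete.}
\medskip

\noindent Baumgarth \cite{baum} has since treated quasi-isometric perturbations which need not be conformal. All these criteria show that two metrics have the same absolutely continuous spectrum. They do not say what this spectrum can be, or how much of the topology of $M$ it reflects. We therefore ask:

\medskip
\noindent\emph{Given an open manifold $M$, which families $(\nu_0^g,\dots,\nu^g_{m-1})$ occur as $g$ runs through all complete metrics on $M$?}
\medskip

On closed manifolds, the analogous question for finitely many eigenvalues was answered by Colin de Verdi\`ere \cite{cdv} for functions, and was studied for forms by Guerini \cite{guerini} and Jammes \cite{jammes}. Essential spectra of Neumann Laplacians were prescribed in \cite{hss}, and absolutely continuous parts of self-adjoint extensions of symmetric operators in \cite{abn}. We know of no earlier result which prescribes an arbitrary multiplicity function for a complete metric, even for functions on $\R^m$.

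The answer involves a single topological invariant. For oriented $M$ with $m\equiv1\bmod 4$ put
$$
s(M):=\sup_\Omega|\sign(\partial\Omega)|\in\{0,1,\dots,\infty\},
$$
where $\Omega$ runs through the closed, possibly noncompact, domains in $M$ with compact smooth boundary. In the other dimensions put $s(M):=0$.

\begin{introenv}{Theorem}{main}
Let $M$ be connected, oriented and noncompact with $m\geq3$, and let $\nu_0,\dots,\nu_{m-1}:(0,\infty)\to\{0,1,\dots,\infty\}$ be Borel functions. There is a complete metric $g$ on $M$ with $\nu^g_j=\nu_j$ for all $j$, if and only if the following hold almost everywhere:
\begin{enumerate}[(i)]
\item $\nu_j=\nu_{m-1-j}$ for all $j$;
\item if $m=2r+1$ with $r$ even, then $\nu_r\in\{0,2,4,\dots,\infty\}$ and $\nu_r\geq 2s(M)$.
\end{enumerate}
\end{introenv}

The new part of this statement is the sufficiency. Condition (i) and the parity in (ii) are elementary. The inequality in (ii) is a spectral form of Roe's index theorem for partitioned manifolds \cite{roe}, and the principle that a nonzero index of this kind produces absolutely continuous spectrum is known from Asch, Bourget and Joye \cite{abj}. We include a short direct proof.

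As one consequence, every nonnegative operator with purely absolutely continuous spectrum is the absolutely continuous part of a Laplace-Beltrami operator on any given $M$ as above (Corollary \ref{scalar}). For the spectra as sets we obtain the following. Here a closed set is called \emph{essentially closed} if every open interval which meets it does so in a set of positive measure.

\begin{introenv}{Corollary}{sets}
Let $\Sigma_0,\dots,\Sigma_m\subset[0,\infty)$ and $\Sigma_{-1}=\Sigma_{m+1}=\emptyset$. There is a complete metric $g$ on $M$ with $\sigma_{\mathrm{ac}}(H_g^{(j)})=\Sigma_j$ for all $j$, if and only if each $\Sigma_j$ is essentially closed, $\Sigma_j=\Sigma_{m-j}$, $\Sigma_j\subset\Sigma_{j-1}\cup\Sigma_{j+1}$, and, in case $s(M)>0$, also $\Sigma_{(m-1)/2}=[0,\infty)$.
\end{introenv}

We now describe the proof. Its main step is a scattering theorem in which the topology changes in infinitely many places.

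\begin{introenv}{Theorem}{surgery}
Let $(X,g)$ be complete and oriented with $\dim X\geq3$, and let $(C_l)$ be a locally finite family of disjoint nonempty compact domains in $X$. Let $X'$ arise by replacing each $C_l$ with a compact connected oriented manifold $C_l'$ with the same oriented boundary. Then there are a complete metric $g'$ on $X'$, equal to $g$ outside the $C'_l$, and a bounded operator $J$, such that $W_\pm(H_{g'},H_g,J)$ exist and are unitary between the absolutely continuous subspaces. Moreover $\nu^{g'}_j=\nu^g_j$ for all $j$.
\end{introenv}

The operator $J$ is not invertible, so the Belopol'skii-Birman theorem used in \cite{hpw,bgm} does not apply. We use Pearson's theorem instead, and in place of curvature bounds we use an elliptic estimate which is uniform over all ways of filling in a thin neighbourhood of a set of codimension two. That such sets are spectrally negligible is a familiar idea; see \cite{rt} for functions, \cite{adh} for harmonic spinors under surgery, and \cite{stollmann} for scattering by obstacles of finite capacity.

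The $C_l$ may be disconnected, so the theorem can merge different manifolds. Two applications of it add the absolutely continuous spectrum of \emph{any} complete $m$-manifold to that of $(M,g)$, by a change of $g$ near one ray (Corollary \ref{absorb}). Two tasks remain. We need model manifolds which carry a prescribed Borel set of energies in one degree and its dual, and nothing else; these come from Krein's inverse theorem for Dirac systems. We also need a metric on $M$ whose multiplicities are as small as (ii) allows.

Our metrics have no curvature bounds, and we make no statement about their singular spectrum. Surfaces and nonorientable manifolds are not covered.

Section \ref{s1} fixes the notation. Section \ref{s2} contains the scattering theory, and Section \ref{s3} the models. In Section \ref{s4} we prove the signature bound and show that it is attained. The main theorem follows in Section \ref{s5}, and Section \ref{s6} gives consequences and examples. The theorems of Pearson and Krein are stated in the appendix.

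\section{Setting and some facts from Hodge theory}\label{s1}

Manifolds are smooth, oriented and second countable, and may be disconnected. Metrics are smooth, and isometric identifications preserve orientations. We fix $m\geq3$ and put $n:=m-1$. The letter $M$ always denotes a connected noncompact $m$-manifold without boundary. A \emph{domain} is a closed subset which is a submanifold of codimension zero with smooth boundary. A manifold is \emph{complete} if all its components are. This holds if and only if it has a smooth proper function $\rho\geq 0$ with $|d\rho|\le1$ \cite{gordon}. Forms are complex valued, and inner products are linear in the first argument.

For a self-adjoint operator $A$ in a separable Hilbert space, $\Pac(A)$ is the projection onto the absolutely continuous subspace. There $A$ is multiplication by $\lambda$ in a direct integral $\int^\oplus\mathfrak h(\lambda)\,d\lambda$. The function $\nu[A](\lambda):=\dim\mathfrak h(\lambda)$ is a complete unitary invariant of this part of $A$. Relations between multiplicity functions are understood almost everywhere.

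Let $(X,g)$ be a complete $m$-manifold and $D=d+\delta$. For real $f$ one has
\begin{equation}\label{leibniz}
D(fu)=fDu+\cl(df)u,\qquad |\cl(df)u|=|df|\,|u|,
\end{equation}
where $\cl$ is Clifford multiplication. Both $D$ and $D^2$ are essentially self-adjoint on smooth compactly supported forms, and the minimal and maximal closed extensions of $d$ agree \cite{strichartz}. Let $H=H_g=D^2$, and let $E(\Lambda)$ be its spectral projection for $[0,\Lambda]$. We set
$$
L^{(j)}:=d^*d\ \text{ on $j$-forms},\qquad \nu^g_j:=\nu[L^{(j)}],\qquad 0\le j\le n .
$$
The operator $L^{(j)}$ equals $H^{(j)}$ on the closure of the range of $d^*$ and vanishes on the orthogonal complement. Hence its absolutely continuous subspace lies in that of $H$. Also $\|L^{(j)}u\|\le\|Hu\|$, so the $j$-forms in $\bigcup_\Lambda\ran E(\Lambda)$ form a core for $L^{(j)}$, and so do the smooth compactly supported ones. Since $d^*d$ and $dd^*$ are unitarily equivalent off their kernels, $\nu[H^{(j)}]=\nu^g_{j-1}+\nu^g_j$.

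Suppose that $m=2r+1$. On $r$-forms we define $B:=\ii^{r+1}{*}d$. On a compact domain $K$, Stokes' theorem gives, for $r$-forms of Sobolev class $\mathsf H^1$,
\begin{equation}\label{green}
\langle Bu,v\rangle_K-\langle u,Bv\rangle_K=\ii\,Q(u,v),\qquad Q(u,v):=\ii^r\int_{\partial K}u\wedge\bar v .
\end{equation}
On a complete manifold $B$ is self-adjoint on the domain of $d$, it has the two cores just mentioned, and $B^2=L^{(r)}$. For any closed $2r$-manifold $N$, the formula for $Q$ defines a nondegenerate Hermitian form on $H^r(N;\C)$. Let $b_\pm(N)$ be its indices of inertia and $\sign(N):=b_+(N)-b_-(N)$. This vanishes for odd $r$. For even $r$ it is the usual signature, up to a sign which depends only on $r$. The invariant $s(M)$ is as in the introduction.

\begin{lemma}\label{algebra}
For every complete metric, $\nu^g_j=\nu^g_{n-j}$. If $m=2r+1$ with $r$ even, then $\nu_r^g(\lambda^2)=2\nu[B](\lambda)$ for $\lambda>0$.
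\end{lemma}

\begin{proof}
The Hodge star conjugates $L^{(j)}$ to $dd^*$ on $(m-j)$-forms, and off the kernels this is equivalent to $L^{(n-j)}$. For even $r$, complex conjugation anticommutes with $B$, so $\nu[B](-\lambda)=\nu[B](\lambda)$. Now use $B^2=L^{(r)}$.
\end{proof}

\section{Wave operators under infinitely many surgeries}\label{s2}

The notation for wave operators and their general properties are recalled in the appendix. On a complete manifold $X$, the forms in $\ran E(\Lambda)$ are smooth, and
$$
e_{X,\Lambda}(y):=\sup\big\{|u(y)|^2: u\in\ran E(\Lambda),\ \|u\|\le1\big\}
$$
is a locally bounded Borel function. Bessel's inequality, applied to the $2^m$ components of $u(y)$, gives for every Borel function $f$ the Hilbert-Schmidt bound
\begin{equation}\label{hs}
\|fE(\Lambda)\|_{\mathrm{HS}}^2\le 2^m\int_X|f|^2e_{X,\Lambda}.
\end{equation}
If $f$ is bounded and the right hand side is finite for all $\Lambda$, it follows that
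\begin{equation}\label{decay}
\slim_{t\to\pm\infty}f\,\e^{-\ii tH}\Pac(H)=0 .
\end{equation}

\begin{proposition}\label{cutoff}
Let $X_1$, $X_2$ be complete manifolds which contain a common open Riemannian submanifold $O$. Let $\chi:O\to[0,1]$ be smooth with a support that is closed in both $X_i$, and view multiplication by $\chi$ as an operator from forms on $X_1$ to forms on $X_2$. Assume that
$$
\int_O\big(|d\chi|+|d\chi|^2\big)\,e_{X_i,\Lambda}<\infty\qquad\text{for $i=1,2$ and all $\Lambda>0$.}
$$
Then $W_\pm(H_2,H_1,\chi)$ exist. They preserve the form degree and intertwine the operators $L^{(j)}$ and, for odd $m$, the operators $B$.
\end{proposition}

\begin{proof}
Write $E_i=E_i(\Lambda)$. By \eqref{hs} the operator $\cl(d\chi)E_1$ is Hilbert-Schmidt. So \eqref{leibniz} shows that $\chi E_1$ maps into the domain of $D_2$ and that $D_2\chi E_1$ is bounded. Both operators $|d\chi|^{1/2}E_i$ are Hilbert-Schmidt, hence $T:=E_2\cl(d\chi)E_1$ is trace class. With $J_\Lambda:=E_2\chi E_1$ we have $D_2J_\Lambda-J_\Lambda D_1=T$. Therefore
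$$
H_2J_\Lambda-J_\Lambda H_1=(D_2E_2)T+T(D_1E_1)
$$
is trace class, and $W_\pm(H_2,H_1,J_\Lambda)$ exist by Theorem \ref{pearson}. For $\Lambda\geq\Lambda_0$,
$$
\|(\chi-J_\Lambda)E_1(\Lambda_0)\|\le\Lambda^{-1/2}\|D_2\chi E_1(\Lambda_0)\| .
$$
Letting $\Lambda\to\infty$, we see that $W:=W_\pm(H_2,H_1,\chi)$ exists on $\ran E_1(\Lambda_0)$ for every $\Lambda_0$, and thus everywhere.

Clearly $W$ preserves degrees and commutes with the Hodge star. Let $u\in\ran E_1(\Lambda_0)$ be absolutely continuous. Then
$$
D_2\e^{\ii tH_2}\chi\e^{-\ii tH_1}u=\e^{\ii tH_2}\chi\e^{-\ii tH_1}D_1u+\e^{\ii tH_2}\cl(d\chi)\e^{-\ii tH_1}u,
$$
and the last term tends to zero because $\cl(d\chi)E_1(\Lambda_0)$ is compact. As $D_2$ is closed, $D_2Wu=WD_1u$. Comparing degrees, we find that $W$ intertwines $d$ and $\delta$ on $\bigcup_{\Lambda}\ran E_1(\Lambda)$. This gives the last assertion.
\end{proof}

A first consequence is the decomposition of scattering states according to ends. It goes back to Davies and Simon \cite{ds}; see also \cite{bunke,hpw}.

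\begin{corollary}\label{ends}
Let $\Omega$ be a domain with compact boundary in a complete manifold $X$.
\begin{enumerate}[a)]
\item The operators $P^\pm_\Omega:=W_\pm(H,H,1_\Omega)$ exist and are orthogonal projections which commute with the $L^{(j)}$ and with $B$.
\item If $\Omega'$ is a second such domain, disjoint from $\Omega$, and $X\setminus(\Omega\cup\Omega')$ is relatively compact, then $P^\pm_\Omega+P^\pm_{\Omega'}=\Pac(H)$.
\item Up to unitary equivalence, the parts of $L^{(j)}$ and $B$ in $\ran P^\pm_\Omega$ depend only on the Riemannian manifold $\Omega$, and not on $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose a smooth $\chi$ with values in $[0,1]$, supported in $\intr\Omega$, such that $1_\Omega-\chi$ has compact support. Proposition \ref{cutoff} applies, since $d\chi$ has compact support. By \eqref{decay}, the functions $1_\Omega$, $\chi$ and $\chi^2$ give the same wave operators. Now a) follows from the rules \eqref{rules}, and b) from \eqref{decay}. If $\Omega$ is a domain in both $X_1$ and $X_2$, then $W=W_\pm(H_2,H_1,\chi)$ exists, and by \eqref{rules} the operators $W^*W$ and $WW^*$ are the projections $P^\pm_\Omega$ of $X_1$ and $X_2$. This proves c).
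\end{proof}

\begin{definition}
Let $C$ be a compact Riemannian manifold with boundary. A compact set $Z\subset\intr C$ is \emph{negligible}, if every neighbourhood of $Z$ contains the supports of smooth functions $\phi:C\to[0,1]$, equal to $1$ near $Z$, for which $\|\phi\|_{\mathsf L^2}+\|d\phi\|_{\mathsf L^2}$ is arbitrarily small.
\end{definition}

This property does not depend on the metric. A compact embedded disc of codimension at least two is negligible, by the usual logarithmic cutoff. A compact set $Z$ which is a countable union of negligible sets $Z_i$ is negligible. Indeed, choose $\phi_i$ for $Z_i$ with norm at most $2^{-i}\varepsilon$, cover $Z$ by finitely many of the sets $\intr\{\phi_i=1\}$, and take $1-\prod(1-\phi_i)$ over these indices.

Let $Z\subset\intr C$ be negligible and let $C^0\subset\intr C$ be a compact neighbourhood of $Z$. By interior elliptic regularity and the Sobolev embedding there is $\kappa>0$ such that
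\begin{equation}\label{elliptic}
\sup_{C^0}|u|^2\le\kappa\sum_{a=0}^m\|D^au\|^2_{\mathsf L^2(C)}
\end{equation}
for all distributional forms $u$ on $\intr C$ for which the right hand side is finite. The next lemma says that this estimate survives the removal of a thin neighbourhood of $Z$, with a constant which does not grow near $Z$.

\begin{lemma}\label{uniform}
Let $A\subset C^0\setminus Z$ be compact. For every sufficiently small compact neighbourhood $U$ of $Z$, all smooth forms $u$ on $\intr C\setminus U$ satisfy
$$
\sup_A|u|^2\le2\kappa\sum_{a=0}^m\|D^au\|^2_{\mathsf L^2(C\setminus U)} .
$$
\end{lemma}

\begin{proof}
Otherwise there are neighbourhoods $U_i$ shrinking to $Z$ and forms $u_i$ for which the sum equals $1$ and $\sup_A|u_i|^2\geq2\kappa$. The $u_i$ are bounded in $\mathsf H^m$ near each compact subset of $\intr C\setminus Z$. So a subsequence converges weakly in $\mathsf H^m_{\mathrm{loc}}(\intr C\setminus Z)$, and uniformly on $A$, to a form $u$. Put $w_a:=D^au$ on $\intr C\setminus Z$. Then $\sum_{a\le m}\|w_a\|^2\le1$ and $\sup_A|u|^2\geq2\kappa$.

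Let $v$ be a test form on $\intr C$, and let $\phi$ be as in the definition. For $a<m$,
$$
\langle w_{a+1},(1-\phi)v\rangle=\langle w_a,(1-\phi)Dv\rangle-\langle w_a,\cl(d\phi)v\rangle .
$$
Letting $\|\phi\|+\|d\phi\|\to0$, we obtain $Dw_a=w_{a+1}$ on all of $\intr C$. Now \eqref{elliptic} gives $\sup_A|u|^2\le\kappa$, a contradiction.
\end{proof}

After the removal of a negligible set, very little of the topology of $C$ is left.

\begin{lemma}\label{embed}
Let $C$, $C'$ be compact $m$-manifolds with the same oriented boundary and with fixed collars, and let $C'$ be connected and nonempty. Then there is a negligible $Z\subset\intr C$ with the following property. For each compact $A\subset C\setminus Z$, some neighbourhood of $A\cup\partial C$ has an orientation preserving embedding into $C'$ which is the identity near the boundary.
\end{lemma}

\begin{proof}
Choose a Morse function $f:C\to[-\frac12,m]$ with $\partial C=f^{-1}(-\frac12)$ whose critical points of index $i$ have the value $i$ \cite{milnor}. Let $\Phi_t$ be the flow of $-\operatorname{grad}f$, cut off so that it is the identity near $\partial C$. The compact set
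$$
Z:=\big\{y: f(\Phi_t(y))\geq\tfrac32\text{ for all }t\geq0\big\}
$$
is the union of the stable manifolds of the critical points of index at least $2$. These have dimension at most $m-2$, so $Z$ is negligible. For large $t$, the diffeomorphism $\Phi_t$ maps $A$ into $\{f<\frac32\}$. It is therefore enough to embed $\{f\le\frac32\}$ into $C'$.

This sublevel set consists of a collar of $\partial C$, finitely many balls, and finitely many $1$-handles. Map the collar to a collar of $\partial C'$, and the balls to disjoint balls in the rest of $C'$, preserving orientations. Then embed the $1$-handles one at a time, as tubular neighbourhoods of arcs in the part of $C'$ which has not been used yet. This part is connected at the start, and it stays connected because arcs have codimension $m-1\geq2$. So the required arcs exist. Each tube can be matched with its two attaching discs, since $C$ and $C'$ are compatibly oriented.
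\end{proof}

\begin{theorem}\label{surgery}
Let $(X,g)$ be a complete $m$-manifold, and let $(C_l)_{l\geq1}$ be a locally finite family of disjoint nonempty compact domains in $X$. Let $X'$ arise by replacing each $C_l$ with a compact connected oriented manifold $C_l'$ with the same oriented boundary. Then there are a complete metric $g'$ on $X'$, equal to $g$ outside the $C'_l$, and a bounded operator $J$, such that $W_\pm(H_{g'},H_g,J)$ exist and are unitary between the absolutely continuous subspaces. Moreover $\nu^{g'}_j=\nu^g_j$ for all $j$.
\end{theorem}

\begin{proof}
\emph{Step 1: the common part.} For each $l$ take $Z_l\subset C_l$ from Lemma \ref{embed}, and then $C_l^0$ and $\kappa_l$ as in \eqref{elliptic}. Next choose a smooth $\phi_l:X\to[0,1]$, supported in $C_l^0$ and equal to $1$ near $Z_l$, with
\begin{equation}\label{small}
\kappa_l\int\big(\phi_l+|d\phi_l|+|d\phi_l|^2\big)\le2^{-l}.
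\end{equation}
Finally choose $U_l$ by Lemma \ref{uniform} for the set $\supp d\phi_l$, so small that $\phi_l=1$ near $U_l$. By Lemma \ref{embed}, a neighbourhood of $C_l\setminus\intr U_l$ embeds into $C_l'$. In this way $O:=X\setminus\bigcup_lU_l$, together with a neighbourhood of its closure $\overline O$, becomes an open subset of $X'$. The function $\chi:=1-\sum_l\phi_l$ has its support in $O$, and this support is closed in both $X$ and $X'$. We let $J$ be multiplication by $\chi$.

\emph{Step 2: the metric.} Let $\rho\geq0$ be smooth and proper on $X$ with $|d\rho|\le1$. Choose a metric $g_1$ and a smooth function $\rho'$ on $X'$ which agree with $g$ and $\rho$ on an open set $O_1\supset\overline O$, and such that $\rho'\geq\min_{C_l}\rho$ on $C'_l$. Then $\rho'$ is proper. Let $\psi:X'\to[0,1]$ be smooth, with $\psi=0$ on $\overline O$ and $\psi=1$ outside $O_1$. The metric
$$
g':=g_1+\psi\,d\rho'\otimes d\rho'
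$$
equals $g$ on $O$ and satisfies $|d\rho'|_{g'}\le1$. So it is complete.

\emph{Step 3: existence.} Let $X''$ be the disjoint union of the doubles of the $C'_l$, with any metric which extends $g'|_{C'_l}$ for all $l$. Denote the Hodge-Laplacians of $X$, $X'$, $X''$ by $H$, $H'$, $H''$. Each of the three manifolds contains $\intr C_l\setminus U_l$ isometrically. Since $\|D^au\|^2\le\Lambda^a\|u\|^2$ on $\ran E(\Lambda)$, Lemma \ref{uniform} gives
$$
e_{X,\Lambda},\ e_{X',\Lambda},\ e_{X'',\Lambda}\ \le\ 2\kappa_l\sum_{a=0}^m\Lambda^a\qquad\text{on }\supp d\phi_l .
$$
By \eqref{small} and Proposition \ref{cutoff}, the wave operators
$$
W=W_\pm(H',H,\chi),\qquad W'=W_\pm(H,H',\chi),\qquad W''=W_\pm(H'',H',1-\chi)
$$
exist. For $W''$ the common open set is $\bigcup_l\intr C'_l$, and $\chi$ is extended to $X'$ by zero.

\emph{Step 4: completeness.} The components of $X''$ are closed, so $H''$ has pure point spectrum. As $W''$ maps into the absolutely continuous subspace of $H''$, it vanishes. This means that
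$$
\slim_{t\to\pm\infty}(1-\chi)\e^{-\ii tH'}\Pac(H')=0 .
$$
The same holds with $H$ in place of $H'$, by \eqref{decay}, \eqref{elliptic} and \eqref{small}. The rules \eqref{rules} now give $W'=W^*$ and
$$
W^*W=W_\pm(H,H,\chi^2)=\Pac(H),\qquad WW^*=W_\pm(H',H',\chi^2)=\Pac(H').
$$
Since $W$ intertwines the operators $L^{(j)}$, the multiplicity functions agree.
\end{proof}

By a \emph{ray} we mean a smoothly and properly embedded half-line. Every $M$ contains one, for instance a geodesic ray of a complete metric.

\begin{corollary}\label{absorb}
Let $g$ be a complete metric on $M$, and let $(Y,h)$ be any complete $m$-manifold. For every neighbourhood of a ray in $M$ there is a complete metric $\tilde g$ on $M$, equal to $g$ outside this neighbourhood, such that $\nu_j^{\tilde g}=\nu_j^g+\nu^h_j$ for all $j$.
\end{corollary}

\begin{proof}
We may assume that $Y$ is noncompact. The given neighbourhood contains a properly embedded tube $[-1,\infty)\times\{y\in\R^n:|y|\le1\}$. For $i\geq0$ let $\BB_i$ be the closed Euclidean ball of radius $3/4$ about $(i,0)$ in this tube. Consecutive balls overlap, and balls whose indices have the same parity are disjoint.

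Exhaust $Y$ by nonempty compact domains $Y_l\subset\intr Y_{l+1}$, $l\geq1$, and choose a locally finite family of disjoint bicollars $[-1,1]\times\partial Y_l$. Removing their interiors leaves compact domains $T_0,T_1,\dots$, where $T_0\subset Y_1$ and $T_l$ lies between $\partial Y_l$ and $\partial Y_{l+1}$. Let $V_l$ be the interior connected sum of the components of $Y_l$, so that $V_l$ is connected with $\partial V_l=\partial Y_l$. Let $-V_l$ be $V_l$ with the opposite orientation.

In $X:=M\sqcup Y$ consider the domains
$$
C_l:=\BB_{2l-1}\sqcup\big([-1,1]\times\partial Y_l\big),\qquad\text{and put}\qquad C'_l:=(-V_l)\,\#\,\BB_{2l-1}\,\#\,V_l .
$$
Here $-V_l$ is attached in the interior of $\BB_{2l-1}\cap\BB_{2l-2}$, and $V_l$ in the interior of $\BB_{2l-1}\cap\BB_{2l}$. Then $C'_l$ is connected and has the same oriented boundary as $C_l$. Theorem \ref{surgery} gives a complete metric with multiplicities $\nu_j^g+\nu_j^h$ on the resulting manifold $X'$.

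By construction, $X'$ consists of $M$ and of the closed manifolds $V_l\cup T_l\cup(-V_{l+1})$, $l\geq0$, where $V_0=\emptyset$. The $l$-th of these is joined to $M$ by at most two tubes, which end in the interior of $\BB_{2l}$. Thus $X'$ is $M$ with each $\BB_{2l}$ replaced by a compact manifold with the same boundary. Apply Theorem \ref{surgery} again, replacing these compact manifolds by the balls $\BB_{2l}$. The result is the required metric on $M$.
\end{proof}

\section{Model metrics on cylinders}\label{s3}

Let $N$ be a closed $n$-manifold with a smooth family of metrics $(h_x)_{x\in\R}$. The metric $dx^2+h_x$ on $\R\times N$ is complete. A form on $\R\times N$ is written as $\xi(x)+dx\wedge\zeta(x)$, and
$$
d(\xi+dx\wedge\zeta)=d_N\xi+dx\wedge(\xi'-d_N\zeta).
$$
Suppose that we are given finite dimensional graded spaces $V$ of smooth forms on $N$ which are invariant under $d_N$, are mutually orthogonal for every $h_x$, and have a dense sum in $\mathsf L^2$. We call them \emph{sectors}. By orthogonality each sector is also invariant under the codifferentials. The orthogonal projection onto $V$ does not depend on $x$ and commutes with $d_N$. So the spaces
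$$
\HH_V:=\{\xi+dx\wedge\zeta\in\mathsf L^2:\ \xi(x),\zeta(x)\in V\}
$$
form an orthogonal decomposition which reduces $d$, $H$ and the $L^{(j)}$.

If $V$ consists of closed forms of one degree $j$, then $d$ acts on $\HH_V$ by $\xi\mapsto dx\wedge\xi'$. Such a sector contributes only to $\nu_j$, through the operator which belongs to the quadratic form $\int\|\xi'\|^2_{h_x}dx$ and the squared norm $\int\|\xi\|_{h_x}^2dx$.

\begin{lemma}\label{sector}
In each of the following cases $H$ has no absolutely continuous spectrum on $\HH_V$.
\begin{enumerate}[a)]
\item There is a linear map $P:V\to V$ of degree $-1$ with $d_NP+Pd_N=1$, whose norm with respect to $h_x$ tends to zero as $|x|\to\infty$.
\item $V$ consists of closed forms of one degree, and $\big|\partial_x\log\|\omega\|^2_{h_x}\big|\to\infty$ as $|x|\to\infty$, uniformly in $\omega\in V\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
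a) Put $P(dx\wedge\zeta):=-dx\wedge P\zeta$. Then $dP+Pd=1$. If $u\in\HH_V$ is smooth with compact support in $\{|x|>R\}$, then
$$
\|u\|^2=\langle Pu,\delta u\rangle+\langle Pdu,u\rangle\le\varepsilon(R)\|u\|\,\|Du\|,
$$
where $\varepsilon(R)\to0$ as $R\to\infty$. With a cutoff and Rellich's theorem, this shows that the form domain of $H$ in $\HH_V$ is compactly embedded. So the spectrum is discrete.

b) For large $R$ the logarithmic derivative has a constant sign on each of the two connected sets $\{\pm x>R\}\times(V\setminus\{0\})$. Let $\xi$ be smooth with compact support in one of these half-lines. Integrating the derivative of $\|\xi(x)\|_{h_x}^2$ gives $c(R)\|\xi\|^2\le2\|\xi'\|\,\|\xi\|$ with $c(R)\to\infty$. As before, $d^*d$ has discrete spectrum on the forms $\xi$. On the forms $dx\wedge\zeta$ we have $H=dd^*$, which has the same nonzero spectrum.
\end{proof}

\begin{lemma}\label{cusp}
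Let $(N,h)$ be closed, and give $\R\times N$ the cusp metric $dx^2+\e^{-2x^2}h$. Then $\nu_j=0$ for $2j\ne n$. If $n=2r$, the absolutely continuous subspace of $H^{(r)}$ is $\mathsf L^2(\R;\mathcal H^r)$, where $\mathcal H^r$ denotes the harmonic $r$-forms of $(N,h)$. On this space $H=-\partial_x^2$ and $B=\ii^{r+1}{*_N}\partial_x$.
\end{lemma}

\begin{proof}
As sectors take the eigenspaces of the Hodge-Laplacian of $h$, with the kernel split by degree. For an eigenvalue $\mu>0$, Lemma \ref{sector} a) applies with $P=\mu^{-1}\delta_h$, whose norm is $O(\e^{-x^2})$. For a harmonic $j$-form, $\log\|\omega\|^2_{h_x}=-(n-2j)x^2+\mathrm{const}$. So b) applies unless $2j=n$. In the remaining sector the norm and $*_N$ do not depend on $x$, which gives the formulas.
\end{proof}

Prescribed spectra will come from the Dirac systems
\begin{equation}\label{dirac}
\DD_{p,q}=\begin{pmatrix}p&-\partial_x-q\\ \partial_x-q&-p\end{pmatrix}
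\end{equation}
with smooth real coefficients $p,q$. They are essentially self-adjoint on $\mathsf C_c^\infty(\R;\C^2)$.

\begin{lemma}\label{oned}
For every Borel set $\Sigma\subset\R$ there are smooth real functions $p,q$ on $\R$ with $\nu[\DD_{p,q}]=1_\Sigma$. If $\Sigma=-\Sigma$, one can take $p=0$.
\end{lemma}

\begin{proof}
For each integer $a\geq0$ divide $[a,a+1]$ and $[-a-1,-a]$ into $3^{a+1}$ equal closed intervals. Enumerate all these intervals as $\Delta_k$, with midpoints $\lambda_k$, and put
$$
\pi\sigma:=1_\Sigma\,d\lambda+\sum_k|\Delta_k\setminus\Sigma|\,\delta_{\lambda_k}.
$$
Then $\pi\sigma(\Delta_k)=|\Delta_k|\le3^{-|\lambda_k|}$, and $\int(1+\lambda^2)^{-1}d\sigma<\infty$. The Fourier transform of $\pi\sigma-d\lambda$ is
$$
\sum_k\int_{\Delta_k\setminus\Sigma}\big(\e^{\ii\lambda_kx}-\e^{\ii\lambda x}\big)\,d\lambda .
$$
The $a$-th derivative of the $k$-th term is $O(|\Delta_k|^2(1+|\lambda_k|)^a)$, locally uniformly in $x$. Hence the sum is smooth. If $f\in\mathsf L^2(\R)$ has compact support and $\int|\hat f|^2d\sigma=0$, then $\hat f$ has a zero in every $\Delta_k$. A nonzero entire function of exponential type has only $O(R)$ zeros in $[-R,R]$, so $f=0$.

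By Theorem \ref{krein}, $\sigma$ is the spectral measure of a system \eqref{dirac} on $[0,\infty)$, with $p=0$ if $\Sigma=-\Sigma$. This operator has absolutely continuous multiplicity $1_\Sigma$. Extend $p,q$ smoothly to $\R$ so that $p=0$ and $q=x$ for $x\le-1$, keeping $p=0$ in the symmetric case. For $y$ compactly supported in $(-\infty,-R)$, $R\geq1$, one has $|\operatorname{Re}\langle(\pm\partial_x-x)y,y\rangle|\geq R\|y\|^2$. So the operator on $(-\infty,0]$ has discrete spectrum. Decoupling at $x=0$ changes the resolvent by an operator of finite rank, which does not affect the absolutely continuous part.
\end{proof}

\begin{proposition}\label{models}
Let $S\subset(0,\infty)$ be a Borel set.
\begin{enumerate}[a)]
\item For each $0\le j\le n$ there is a complete $m$-manifold with $\nu_i=(\delta_{i,j}+\delta_{i,n-j})1_S$ for all $i$.
\item If $n=2r$ with $r$ odd, there is a complete $m$-manifold with $\nu_i=\delta_{i,r}1_S$ for all $i$.
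\end{enumerate}
\end{proposition}

\begin{proof}
a) Take $q$, with $p=0$, from Lemma \ref{oned} for $\Sigma=\{\lambda:\lambda^2\in S\}$, and let $T:=\partial_x-q$. The operator $\DD_{0,q}^2=T^*T\oplus TT^*$ has multiplicity $2\cdot1_S$, so
$$
\nu[T^*T]=\nu[TT^*]=1_S .
$$
Let $N$ be the quotient of $\R^n$, with coordinates $\theta_1,\dots,\theta_n$, by a lattice. We choose the lattice so that $k_1\neq0$ for every nontrivial character $\e^{\ii k\cdot\theta}$ of $N$; almost every rotation of $\mathbb Z^n$ will do. Consider the metrics $h_x=\sum_i\e^{2a_i(x)}d\theta_i^2$. For $J\subset\{1,\dots,n\}$,
$$
\|d\theta_J\|^2_{h_x}=\mathrm{const}\cdot\e^{\ell_J(a(x))},\qquad \ell_J(a):=\sum_{i\notin J}a_i-\sum_{i\in J}a_i .
$$
Fix a set $J_0$ with $j$ elements. For $J\ne J_0,J_0^c$ the functional $\ell_J$ is not a multiple of $\ell_{J_0}$. Neither is $a\mapsto a_1$, because $n\geq2$. So there is $v\in\R^n$ with
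$$
\ell_{J_0}(v)=0,\qquad v_1<0,\qquad \ell_J(v)\neq0\ \text{ for }J\neq J_0,J_0^c .
$$
Choose also $w\in\R^n$ with $\ell_{J_0}(w)=2$, and define $a$ by
$$
a(0)=0,\qquad a'(x)=q(x)\,w+x\big(1+q(x)^2\big)v .
$$
As $|x|\to\infty$, we have $a_1(x)\to-\infty$ and $|\ell_J(a'(x))|\to\infty$ for $J\ne J_0,J_0^c$.

As sectors take the lines $\C\,d\theta_J$, and for each $k\ne0$ the span of all forms $\e^{\ii k\cdot\theta}d\theta_J$. On the latter let $P$ be contraction with $(\ii k_1)^{-1}\partial_{\theta_1}$. Cartan's formula gives $d_NP+Pd_N=1$, and the norm of $P$ is $\e^{a_1(x)}/|k_1|$. So by Lemma \ref{sector} only the sectors of $d\theta_{J_0}$ and $d\theta_{J_0^c}$ contribute. The norms of these two forms are proportional to $\exp(\pm\int_0^xq)$. After normalizing them, $d$ acts as $\partial_x\mp q$. The two sectors therefore contribute $T^*T$ in degree $j$ and $TT^*$ in degree $n-j$.

b) Take $p,q$ from Lemma \ref{oned} for $\Sigma=\{\lambda>0:\lambda^2\in S\}$, so that $\nu[\DD_{p,q}^2]=1_S$. Define $R(x)\in\mathrm{SL}_2(\R)$ and $\rho(x)\in\R$ by $R(0)=1$, $\rho(0)=0$ and
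$$
R'=AR,\qquad A:=\begin{pmatrix}q&p\\p&-q\end{pmatrix},\qquad \rho'=x(1+p^2+q^2).
$$
Let $\gamma_x$ be the flat metric on $\mathbb T^2$ in which $\xi_1d\theta_1+\xi_2d\theta_2$ has length $|R(x)\xi|$. Its area form does not depend on $x$. With the Fubini-Study metric $g_{\mathrm{FS}}$, put
$$
N:=\mathbb T^2\times\C\mathrm P^{r-1},\qquad h_x:=\e^{-2\rho(x)}(\gamma_x+g_{\mathrm{FS}}).
$$
The sectors are the tensor products of the forms on $\mathbb T^2$ with a given character and an eigenspace of the Hodge-Laplacian of $\C\mathrm P^{r-1}$. We split the sector of harmonic forms by degree.

Every nonharmonic sector lies in an eigenspace of the Hodge-Laplacian of $h_0$, with an eigenvalue $\mu>0$. The norm of $P=\mu^{-1}\delta_{h_0}$ with respect to $h_x$ is $O(\e^{-\rho(x)}\|R(x)\|^2)$. It tends to zero, since $\log\|R(x)\|\le|\int_0^x(p^2+q^2)^{1/2}|$. For a harmonic $i$-form $\omega\ne0$,
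$$
\big|\partial_x\log\|\omega\|^2_{h_x}+(n-2i)\rho'\big|\le2(p^2+q^2)^{1/2}.
$$
By Lemma \ref{sector} only the harmonic $r$-forms contribute. As $r$ is odd, they are the products of $\xi_1d\theta_1+\xi_2d\theta_2$ with the $\frac{r-1}2$-th power of the K\"ahler form. Their norm is a constant times $|R(x)\xi|$. In the variable $R\xi$, the differential acts as $\partial_x-A$. Since
$$
\begin{pmatrix}0&-1\\1&0\end{pmatrix}(\partial_x-A)=\DD_{p,q},
$$
this sector contributes $(\partial_x-A)^*(\partial_x-A)=\DD_{p,q}^2$ in degree $r$.
\end{proof}

\section{The signature and metrics with minimal multiplicities}\label{s4}

\begin{proposition}\label{lower}
If $m=2r+1$ with $r$ even, then $\nu^g_r\geq2s(M)$ for every complete metric $g$ on $M$.
\end{proposition}

\begin{proof}
Let $\Omega\subset M$ be a domain with compact boundary $N$. Give $X:=\Omega\cup([0,\infty)\times N)$ a complete metric which equals $g$ on $\Omega$ and is a cusp metric, as in Lemma \ref{cusp}, on $\Omega':=[1,\infty)\times N$. For $\lambda>0$ let $n^\pm_\Omega(\lambda)$ be the absolutely continuous multiplicity of the part of $B$ in $\ran P^\pm_\Omega$, and define $n^\pm_{\Omega'}$ likewise. By Corollary \ref{ends} b),
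$$
n^+_\Omega+n^+_{\Omega'}=n^-_\Omega+n^-_{\Omega'} .
$$
By Corollary \ref{ends} c) we may compute $n^\pm_{\Omega'}$ on the manifold of Lemma \ref{cusp}. There $H=\mathsf p^2$ with $\mathsf p=-\ii\partial_x$, so $P^\pm_{\Omega'}$ is the projection onto $\pm\mathsf p>0$. Moreover $B=-\Xi\,\mathsf p$, where $\Xi=\ii^r{*_N}$ is an involution of $\mathcal H^r$ whose $(\pm1)$-eigenspaces have dimensions $b_\pm(N)$. Thus $n^\pm_{\Omega'}=b_\mp(N)$ on $(0,\infty)$, and it follows that $\max\{n^+_\Omega,n^-_\Omega\}\geq|\sign(N)|$.

Using Corollary \ref{ends} c) once more, we get $\nu[B]\geq|\sign(N)|$ on $(0,\infty)$ for the manifold $(M,g)$. Lemma \ref{algebra} completes the proof.
\end{proof}

The rest of this section shows that the bound is attained, with nothing in the other degrees.

\begin{proposition}\label{minimal}
There is a complete metric $g$ on $M$ with $\nu^g_j=0$ for $2j\neq n$, and with $\nu^g_{n/2}=2s(M)$ if $n$ is even.
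\end{proposition}

In the manner of Simon's Wonderland theorem \cite{simon}, we express the upper bounds by countably many conditions and fulfil them one after the other. Consider the pairs
$$
(A,b)=(L^{(j)},0)\ \text{ with }2j\neq n,\qquad (A,b)=(B,s(M))\ \text{ if $n$ is even and }s(M)<\infty .
$$
In each degree fix a countable set of smooth compactly supported forms on $M$ which is dense in $\mathsf L^2$ for every metric. A \emph{test} consists of one of the pairs $(A,b)$, forms $f_0,\dots,f_b$ of the appropriate degree from this set, and a number $\varepsilon\in\{1,\frac12,\frac13,\dots\}$. For $c\in\C^{b+1}$ write $f_c=\sum c_if_i$. Given a complete metric, and $\im z>0$, $\eta>0$, put
$$
\vartheta(z):=\min_{|c|=1}\im\big\langle(A-z)^{-1}f_c,f_c\big\rangle,\qquad \Theta(\eta):=\int_\R\min\{1,\vartheta(\lambda+\ii\eta)\}\,\frac{d\lambda}{1+\lambda^2}.
$$
The metric \emph{passes} the test if $\Theta(\eta)<\varepsilon$ for some $\eta\in(0,\varepsilon)$. This also makes sense on any other complete manifold which contains a neighbourhood of the supports of the $f_i$.

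\begin{lemma}\label{tests}
\begin{enumerate}[a)]
\item A complete manifold with $\nu[A]\le b$ passes every test for $(A,b)$ which is defined on it. A complete metric on $M$ which passes all tests for $(A,b)$ has $\nu[A]\le b$.
\item If a complete manifold $X$ passes a test, then there is a compact domain $K\subset X$ such that every complete manifold which contains $K$ isometrically passes this test.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $f_i(\lambda)\in\mathfrak h(\lambda)$ represent $\Pac(A)f_i$. By Fatou's theorem, for almost every $\lambda$ the number $\vartheta(\lambda+\ii\eta)$ converges, as $\eta\to0$, to $\pi$ times the least eigenvalue of the Gram matrix of $f_0(\lambda),\dots,f_b(\lambda)$. So $\lim_{\eta\to0}\Theta(\eta)$ exists, and it vanishes if and only if these vectors are linearly dependent for almost every $\lambda$. Both claims follow, since a countable dense set of forms spans a dense subspace of almost every $\mathfrak h(\lambda)$.

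b) Let the compact domains $K_l$ exhaust $X$, and let $X_l\supset K_l$ be any complete manifolds, with operators $A_l$. If $v$ is smooth with compact support in $X$, then for large $l$
$$
\|(A_l-z)^{-1}f_c-v\|\le(\im z)^{-1}\|f_c-(A-z)v\| ,
$$
and the same holds with $A$ in place of $A_l$. Such $v$ form a core for $A$, so the right hand side can be made arbitrarily small. Hence the functions $\vartheta$ of $X_l$ converge pointwise to that of $X$, and so does $\Theta(\eta)$ for each $\eta$. Thus $X_l$ passes the test for large $l$, which proves the claim.
\end{proof}

By Lemma \ref{cusp}, a cusp transmits only the middle cohomology of its cross section. To block as much of this as possible, we stretch the cross section along the following function $\tau$. A similar stretching is used for period maps of four-manifolds in \cite{scaduto}.

\begin{lemma}\label{isotropic}
Let $N$ be a closed connected $2r$-manifold, $r\geq1$. There are a subspace $I\subset H^r(N;\C)$ of dimension $\min\{b_+(N),b_-(N)\}$ on which $Q$ vanishes, and a smooth function $\tau:N\to\R$, such that every class in $I$ contains a smooth closed form $d\tau\wedge\zeta$.
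\end{lemma}

\begin{proof}
Put $k:=\min\{b_+,b_-\}$. We first find an open set $O\subset N$ such that $H_r(O;\mathbb Q)$ is spanned by classes $c_1,\dots,c_k$ which are linearly independent in $N$ and have intersection numbers $c_i\cdot c_j=0$. For $r=1$, take disjoint annuli around $k$ homologically independent simple closed curves.

Let $r\geq2$. The intersection form on $H_r(N;\mathbb Q)$ has an isotropic subspace of dimension $k$. For odd $r$ this is clear. For even $r$ it follows by induction from the fact that indefinite unimodular forms represent zero \cite[Ch.~V]{serre}. By Thom's theorem \cite{thom}, this subspace has a basis represented by maps of closed connected oriented $r$-manifolds. In general position these maps form an immersion with finitely many transverse double points. Since $r\geq2$, identifying finitely many pairs of points does not change $H_r$. So an open regular neighbourhood $O$ of the image has the required property.

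Let $\gamma_i$ be a real closed form with compact support in $O$ which is Poincar\'e dual to $c_i$, and let $I$ be the span of the classes of the $\gamma_i$. All periods of $\gamma_i$ in $O$ vanish, so $\gamma_i=d\zeta_i$ on $O$. Choose $\tau\in\mathsf C^\infty_c(O)$ equal to $1$ on the supports of all $\gamma_i$. Then $\gamma_i-d(\tau\zeta_i)=-d\tau\wedge\zeta_i$, and $\zeta_i$ may be cut off outside the support of $\tau$.
\end{proof}

\begin{lemma}\label{dense}
Given a test, a complete metric $g$ on $M$ and a compact set $K\subset M$, there is a complete metric on $M$ which equals $g$ on $K$ and passes the test.
\end{lemma}

\begin{proof}
Enlarge $K$ to a compact domain which contains the supports of the $f_i$ in its interior, and put $N:=\partial K$.

Suppose first that $A=L^{(j)}$ with $2j\ne n$. Extend $g|_K$ to $X:=K\cup([0,\infty)\times N)$ so that it is a cusp metric for $x\geq1$. By Corollary \ref{ends} and Lemma \ref{cusp}, $X$ has $\nu_j=0$, so it passes the test. By means of a collar of $N$, any compact domain in $X$ embeds into $M$, extending the identity of $K$, and its metric extends to a complete metric on $M$. Now apply Lemma \ref{tests} b).

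From now on let $n=2r$, $A=B$ and $b=s(M)$. We let the metric outside $K$ degenerate so as to produce a boundary condition on the middle cohomology of $N$, similar to Cheeger's ideal boundary conditions \cite{cheeger}.

\emph{Step 1: the cross section.} If a component of $M\setminus\intr K$ has two boundary components, join them by an arc in it and add a tubular neighbourhood of the arc to $K$. As $m\geq3$, the component stays connected. After finitely many such steps, each component of $N$ is the whole boundary of a component of $M\setminus\intr K$. Every union of components of $N$ then bounds a domain. In particular, the negative ones among their signatures add up to at least $-b$.

Apply Lemma \ref{isotropic} to each component. This gives a function $\tau$ on $N$ and an isotropic subspace $I\subset H^r(N;\C)$. The form $Q$ is nondegenerate on $I^\perp/I$, and its negative index there is at most $b$.

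\emph{Step 2: the metrics.} Fix a metric $h$ on $N$ and an exterior collar $[0,1]\times N$ of $K$. For $l\geq1$ put
$$
h_l:=l^{-4}(h+l^2d\tau\otimes d\tau).
$$
A smooth closed $r$-form $\gamma$ on $N$ with class in $I$ can be written as $\gamma=\alpha+d\beta$, where $\alpha=d\tau\wedge\zeta$ is closed. The $\mathsf L^2$-norm of $r$-forms on $N$ is scale invariant, so
$$
\|\alpha\|^2_{h_l}=\int_N\frac{|\alpha|_h^2\ \mathrm{vol}_h}{(1+l^2|d\tau|_h^2)^{1/2}}\longrightarrow0,\qquad\|d\beta\|^2_{h_l}=O(l),\qquad\|\beta\|_{h_l}^2=O(l^{-3}).
$$
The convergence holds because $\alpha$ vanishes wherever $d\tau$ does. Let $\psi$ be smooth with $\psi=1$ on $[0,\frac14]$ and $\psi=0$ on $[\frac12,\infty)$, and extend $\gamma$ to the collar by
$$
\gamma_l:=\psi(x)\alpha+d\big(\psi(l^2x)\beta\big).
$$
In the metric $dx^2+h_l$,
\begin{equation}\label{extension}
\|\gamma_l\|^2+\|d\gamma_l\|^2\le C\big(\|\alpha\|^2_{h_l}+l^{-2}\|d\beta\|^2_{h_l}+l^2\|\beta\|^2_{h_l}\big)\longrightarrow0 .
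\end{equation}

Let $g_l$ be a complete metric on $M$ which equals $g$ on $K$, equals $dx^2+h_l$ on $[x_l,1]\times N$, and is a pointwise convex combination of these two on $[0,x_l]\times N$. Here $0<x_l\le l^{-2}/4$. On the thin layer, $\gamma_l$ is the pullback of $\gamma$. It is closed there, and its squared $g_l$-norm over the layer is at most $C_lx_l\sup|\gamma|_h^2$, where $C_l$ depends neither on $x_l$ nor on $\gamma$. We take $x_l\le1/(lC_l)$. Then the left hand side of \eqref{extension} also tends to zero when measured with $g_l$.

\emph{Step 3: the limit problem.} Let $B_l$ belong to $g_l$, and put $u_l:=(B_l-z)^{-1}f_c$, where $z=\lambda+\ii\eta$ with $\eta>0$. The restrictions $u_l|_K$ are linear in $c$, holomorphic in $z$, and bounded in $\mathsf L^2(K)$ by $\|f_c\|/\eta$. By Montel's theorem we may pass to a subsequence along which they converge weakly for all $z$ and $c$. The limit $u=u(z,c)$ solves $Bu=zu+f_c$ in $K$. The functions $\vartheta$ of the metrics $g_l$ converge pointwise to
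$$
\vartheta_\infty(z):=\min_{|c|=1}\im\langle u(z,c),f_c\rangle_K .
$$

Let $v$ be a smooth $r$-form on $K$ whose pullback $\gamma$ to $N$ is closed with class in $I$. Extending $v$ by $\gamma_l$ gives a compactly supported form $v_l$ in the domain of $B_l$. In the identity $\langle B_lu_l,v_l\rangle=\langle u_l,B_lv_l\rangle$ the norms of $u_l$ and $B_lu_l$ are bounded, so by Step 2 the contributions from $M\setminus K$ tend to zero. Hence
\begin{equation}\label{weak}
\langle Bu,v\rangle_K=\langle u,Bv\rangle_K .
\end{equation}

Taking exact forms for $v$, we see that $zu+f_c$ is weakly coclosed and has vanishing normal component on $N$. By the Gaffney-Friedrichs theorem \cite{friedrichs}, a form on $K$ with vanishing normal component and with $u,du,\delta u\in\mathsf L^2$ lies in $\mathsf H^1(K)$, with the corresponding estimate. Here $\delta u=-z^{-1}\delta f_c$, so that
\begin{equation}\label{gaffney}
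\|u\|_{\mathsf H^1(K)}\le C(1+|z|)\|u\|_K+C(1+|z|^{-1})|c| .
\end{equation}
Now \eqref{green} and \eqref{weak} give $Q(u,\gamma)=0$ for all smooth closed $\gamma$ with class in $I$, including the exact ones. So the pullback of $u$ to $N$ is weakly closed, and its class $[u]$ lies in $I^\perp$.

\emph{Step 4: counting.} By \eqref{green},
\begin{equation}\label{flux}
\im\langle u,f_c\rangle_K=\eta\|u\|_K^2-\tfrac12Q([u],[u]).
\end{equation}
On the other hand, $\im\langle u_l,f_c\rangle=\eta\|u_l\|^2\geq\eta\|u_l\|_K^2$. By weak lower semicontinuity the left hand side of \eqref{flux} is at least $\eta\|u\|^2_K$. So $Q$ is nonpositive on the image of the linear map
$$
\C^{b+1}\longrightarrow I^\perp/I,\qquad c\longmapsto[u(z,c)] .
$$
By Step 1 this image has dimension at most $b$. For each $z$ we can therefore choose a unit vector $c$ such that $u_z:=u(z,c)$ belongs to the closed subspace
$$
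\mathcal V:=\{v\in\mathsf H^1(K):\text{ the pullback of $v$ to $N$ is closed with class in }I\}.
$$
By \eqref{flux}, $\vartheta_\infty(z)\le\eta\|u_z\|_K^2$.

The operator $B$ is symmetric on $\mathcal V$ by \eqref{green}, so it has only countably many eigenvalues there. Let $\lambda\ne0$ be none of them. Then $\|u_{\lambda+\ii\eta}\|_K$ stays bounded as $\eta\to0$. Otherwise, by \eqref{gaffney} and Rellich's theorem, a sequence of the normalized forms $u_z/\|u_z\|_K$ would converge, weakly in $\mathsf H^1$ and strongly in $\mathsf L^2$, to an eigenform in $\mathcal V$ with eigenvalue $\lambda$.

Thus $\vartheta_\infty(\lambda+\ii\eta)\to0$ for almost every $\lambda$. By dominated convergence, the integral $\Theta(\eta)$ formed with $\vartheta_\infty$ is less than $\varepsilon$ for some $\eta<\varepsilon$. By dominated convergence again, $g_l$ passes the test for large $l$.
\end{proof}

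\begin{proof}[Proof of Proposition \ref{minimal}]
Enumerate the tests and fix a point $o\in M$. By Lemmas \ref{dense} and \ref{tests} b), we can inductively choose complete metrics $g_l$ and compact domains $K_l\subset\intr K_{l+1}$ which exhaust $M$, such that
\begin{itemize}
\item $g_{l+1}=g_l$ on $K_l$;
\item $K_l$ contains the closed $g_l$-ball of radius $l$ about $o$ in its interior;
\item every complete metric which equals $g_l$ on $K_l$ passes the $l$-th test.
\end{itemize}
Let $g$ be the metric which equals $g_l$ on $K_l$ for all $l$. It is complete by the second property, so it passes all tests. By Lemma \ref{tests} a), $\nu^g_j=0$ for $2j\ne n$. If $n$ is even, then $\nu[B]\le s(M)$, which is trivial when $s(M)=\infty$. Hence $\nu^g_{n/2}\le2s(M)$. If $n/2$ is odd, then $s(M)=0$. If $n/2$ is even, equality follows from Proposition \ref{lower}.
\end{proof}

\section{Main results: The classification of the multiplicity functions}\label{s5}

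Call a family of Borel functions $\nu_0,\dots,\nu_n:(0,\infty)\to\{0,1,\dots,\infty\}$ \emph{symmetric}, if $\nu_j=\nu_{n-j}$ for all $j$ and if, in case $n$ is divisible by $4$, all finite values of $\nu_{n/2}$ are even. By Lemma \ref{algebra}, the family $(\nu^g_j)$ of any complete metric is symmetric. We first show that it can be increased at will.

\begin{theorem}\label{increase}
Let $g$ be a complete metric on $M$, and let $(\nu_j)$ be a symmetric family with $\nu_j\geq\nu^g_j$ for all $j$. Then $g$ can be changed inside any given neighbourhood of a ray to a complete metric $\tilde g$ with $\nu_j^{\tilde g}=\nu_j$ for all $j$.
\end{theorem}

\begin{proof}
Put $\mu_j:=\nu_j-\nu_j^g$ where $\nu^g_j$ is finite, and $\mu_j:=0$ elsewhere. This family is symmetric, and $\nu_j^g+\mu_j=\nu_j$. For $0\le j\le n/2$ and $i\geq1$ let $Y_{j,i}$ be the manifold given by
\begin{itemize}
\item Proposition \ref{models} a) with $S=\{\mu_j\geq i\}$, if $j<n/2$;
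\item Proposition \ref{models} a) with $S=\{\mu_j\geq2i\}$, if $j=n/2$ is even;
\item Proposition \ref{models} b) with $S=\{\mu_j\geq i\}$, if $j=n/2$ is odd.
\end{itemize}
The disjoint union $Y$ of all $Y_{j,i}$ is complete, and its multiplicity functions are $\mu_0,\dots,\mu_n$. Now apply Corollary \ref{absorb}.
\end{proof}

\begin{theorem}\label{main}
Let $M$ be connected, oriented and noncompact with $m\geq3$, and let $\nu_0,\dots,\nu_{m-1}:(0,\infty)\to\{0,1,\dots,\infty\}$ be Borel functions. There is a complete metric $g$ on $M$ with $\nu^g_j=\nu_j$ for all $j$, if and only if the following hold almost everywhere:
\begin{enumerate}[(i)]
\item $\nu_j=\nu_{m-1-j}$ for all $j$;
\item if $m=2r+1$ with $r$ even, then $\nu_r\in\{0,2,4,\dots,\infty\}$ and $\nu_r\geq 2s(M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are necessary by Lemma \ref{algebra} and Proposition \ref{lower}. Conversely, they say that $(\nu_j)$ is symmetric and dominates the multiplicity functions of the metric from Proposition \ref{minimal}. Apply Theorem \ref{increase} to this metric.
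\end{proof}

\section{Applications and examples}\label{s6}

\subsection{Applications}

For functions, no restriction remains.

\begin{corollary}\label{scalar}
Let $A\geq0$ be a self-adjoint operator in a separable Hilbert space with purely absolutely continuous spectrum. Then there is a complete metric $g$ on $M$ such that the absolutely continuous part of $H^{(0)}_g$ is unitarily equivalent to $A$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $\nu_0=\nu_n=\nu[A]$ and $\nu_j=\infty$ for $0<j<n$.
\end{proof}

Next we describe the possible spectra as sets.

\begin{corollary}\label{sets}
Let $\Sigma_0,\dots,\Sigma_m\subset[0,\infty)$ and $\Sigma_{-1}=\Sigma_{m+1}=\emptyset$. There is a complete metric $g$ on $M$ with $\sigma_{\mathrm{ac}}(H_g^{(j)})=\Sigma_j$ for all $j$, if and only if each $\Sigma_j$ is essentially closed, $\Sigma_j=\Sigma_{m-j}$, $\Sigma_j\subset\Sigma_{j-1}\cup\Sigma_{j+1}$, and, in case $s(M)>0$, also $\Sigma_{(m-1)/2}=[0,\infty)$.
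\end{corollary}

\begin{proof}
The set $\sigma_{\mathrm{ac}}(H^{(j)}_g)$ is the support of the restriction of Lebesgue measure to $\{\nu^g_{j-1}>0\}\cup\{\nu^g_j>0\}$. Together with Theorem \ref{main} this shows the necessity. Conversely, let $\nu_j:=\infty$ on $\Sigma_j\cap\Sigma_{j+1}$ and $\nu_j:=0$ elsewhere. This family satisfies (i) and (ii). For $\lambda>0$, the sum $\nu_{j-1}+\nu_j$ is positive precisely on $\Sigma_j\cap(\Sigma_{j-1}\cup\Sigma_{j+1})=\Sigma_j$.
\end{proof}

Theorem \ref{main} also says exactly how much topology the absolutely continuous spectrum detects.

\begin{corollary}\label{topology}
Two connected oriented noncompact $m$-manifolds $M$, $M'$ admit the same families of multiplicity functions of complete metrics, if and only if $s(M)=s(M')$. Every family which occurs on some complete oriented $m$-manifold occurs on $\R^m$.
\end{corollary}

\begin{proof}
The first claim is immediate from Theorem \ref{main}. If $M$ has one end and $\Omega\subset M$ is a domain with compact boundary, then $\Omega$ or $M\setminus\intr\Omega$ is compact. So $\partial\Omega$ bounds a compact manifold, and $s(M)=0$. This applies to $\R^m$, and the second claim follows from Lemma \ref{algebra} and Theorem \ref{main}.
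\end{proof}

\subsection{Examples}

On an open oriented $3$-manifold, $\nu_0$ and $\nu_1$ are arbitrary and independent. For instance, $\R^3$ has a complete metric for which the absolutely continuous spectrum on functions is a given Cantor set of locally positive measure in $(0,\infty)$, with infinite multiplicity, while on coexact $1$-forms it is $[1,2]$ with multiplicity one.

Let $M=\R\times N$, where $N$ is closed and connected and its dimension is divisible by $4$. The boundary of a domain with compact boundary is then bordant to $\emptyset$ or to $\pm N$, so $s(M)=|\sign(N)|$. On $\R\times\C\mathrm P^2$, the functions $\nu_0$ and $\nu_1$ are therefore arbitrary, and $\nu_2$ can be any function with values in $\{2,4,\dots,\infty\}$. On $\R\times\mathbb S^2\times\mathbb S^2$, a cusp metric has $\nu_2=4$ by Lemma \ref{cusp}, but there is another complete metric with no absolutely continuous spectrum in any degree.

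Finally, let $M$ be a connected sum of infinitely many copies of $\R\times\C\mathrm P^2$. The union of $k$ of its positive half-cylinders has a boundary of signature $\pm k$, so $s(M)=\infty$. The absolutely continuous part of $H^{(2)}_g$ is then the same for all complete metrics, namely Lebesgue spectrum of infinite multiplicity on $[0,\infty)$, whereas that of $H^{(0)}_g$ can be prescribed freely.

\appendix
\section{The theorems of Pearson and Krein}

Let $H_1,H_2$ be self-adjoint operators in separable Hilbert spaces $\HH_1,\HH_2$, and let $J:\HH_1\to\HH_2$ be bounded. The wave operators are
$$
W_\pm(H_2,H_1,J):=\slim_{t\to\pm\infty}\e^{\ii tH_2}J\e^{-\ii tH_1}\Pac(H_1).
$$
If they exist, they intertwine $H_1$ with $H_2$ and map into $\ran\Pac(H_2)$. Whenever the wave operators involved exist,
\begin{equation}\label{rules}
\begin{gathered}
W_\pm(H_2,H_1,J)^*=W_\pm(H_1,H_2,J^*),\\
W_\pm(H_3,H_2,J')\,W_\pm(H_2,H_1,J)=W_\pm(H_3,H_1,J'J).
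\end{gathered}
\end{equation}
For these facts and the next theorem see \cite[Section XI.3]{rs} and \cite[Chapters 2 and 6]{yafaev}.

\begin{theorem}[Pearson]\label{pearson}
Suppose that there is a trace class operator $T$ with $\langle Ju,H_2v\rangle-\langle JH_1u,v\rangle=\langle Tu,v\rangle$ for all $u$ in the domain of $H_1$ and all $v$ in the domain of $H_2$. Then $W_\pm(H_2,H_1,J)$ exist.
\end{theorem}

The inverse spectral problem for Dirac systems was solved by Krein \cite{krein} and by Gasymov and Levitan \cite{gl}; a detailed account is \cite{denisov}. We use the smooth case.

\begin{theorem}[Krein, Gasymov-Levitan]\label{krein}
Let $\sigma$ be a positive Borel measure on $\R$ with $\int(1+\lambda^2)^{-1}d\sigma<\infty$. Assume that
\begin{itemize}
\item the distributional Fourier transform of $\sigma-\pi^{-1}d\lambda$ is a smooth function;
\item $\int|\hat f|^2d\sigma>0$ for every nonzero $f\in\mathsf L^2(\R)$ with compact support.
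\end{itemize}
Then there are real $p,q\in\mathsf C^\infty([0,\infty))$ such that $\sigma$ is the spectral measure of the operator \eqref{dirac} in $\mathsf L^2([0,\infty);\C^2)$ with the boundary condition $y_2(0)=0$. In particular, this operator is unitarily equivalent to multiplication by $\lambda$ in $\mathsf L^2(\sigma)$. If $\sigma$ is even, then $p=0$.
\end{theorem}

\end{document}
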